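\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Instantons with the same energy density}
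\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Groisser and Murray by showing that the information
metric can be degenerate at an irreducible instanton; this happens for the
group $SU(2)$ over the Fubini--Study plane. Over the round four-sphere, we
prove that the energy density determines every instanton with holonomy group
$G$ up to finitely many choices if and only if the simple group $G$ is
$SU(2)$. For that group the information distance is a complete metric in
every charge.
\end{abstract}

\tableofcontents

\section*{Introduction}

The simplest gauge invariant function attached to an instanton is its energy
density, and it is natural to ask how much of the instanton it remembers.
The question acquired a geometric form when Hitchin \cite{Hi} proposed to
regard energy densities as probability distributions, and to pull their
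Fisher metric back to the moduli space.

\begin{definition}
The {\em energy density} of an instanton $A$ on a closed oriented Riemannian
four-manifold $M$ is the function $\rho(A)=|F_A|^2$. The {\em information
metric} is the quadratic form
$$ \g_A(a)=\int_M\frac{(d\rho(a))^2}{\rho(A)}
=4\int_M\frac{\langle d_Aa,F_A\rangle^2}{|F_A|^2} $$
on the tangent space to the moduli space, the integrand being zero where
$F_A=0$. The {\em information distance} between two points of a component of
the moduli space is the infimum of the $\g$-lengths of paths joining them.
\end{definition}

Unlike the $L^2$ metric, $\g$ is conformally invariant. For $SU(2)$-instantons
of charge one on $S^4$ it is the hyperbolic metric on the five-ball
\cite{Hi}, a fact which has been used in the study of the AdS/CFT
correspondence \cite{BNT}. However, $\g$ is a priori only semidefinite: it is
nondegenerate exactly where $\rho$ is an immersion. The problem of
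nondegeneracy was posed by Groisser and Murray \cite{GM}. They computed $\g$
in charge one on $\CP$, proved that it is nondegenerate on the collar of the
charge one moduli space of a simply connected definite manifold, and showed
that it vanishes at reducible $SU(2)$-connections. They left open whether an
irreducible instanton can have a null vector \cite[Section 2]{GM}.

For a structure group $G$ of higher rank, irreducibility should be taken in
the strong sense that the holonomy group is $G$, since any deformation which
is pointwise orthogonal to the holonomy algebra is null for trivial reasons.
We show that even so null vectors exist, on both of the standard self-dual
manifolds $S^4$ and $\CP$. On $S^4$, we also find all the simple groups for
which the information distance separates points.

Section \ref{s1} contains a criterion for a deformation to have holonomy $G$,
and a way of producing instantons with equal densities from two groups with
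the same orbits. These are applied in Section \ref{s2}. We prove that for
every simple $G\ne SU(2)$ there is a family of dimension at least two of
instantons on $S^4$ with holonomy $G$ and constant density (Theorem
\ref{sphere}). We then show that $\g$ is degenerate at some irreducible
$SU(2)$-instanton on $\CP$ of charge $m^2$, for every $m\ge2$ (Theorem
\ref{plane}). In Section \ref{s3} we use linear monads to obtain families
with constant density and arbitrarily large dimension, whose members are not
all related by conformal maps.

The positive results concern $SU(2)$-instantons on $S^4$. In Section
\ref{s4} we prove that only finitely many of them can share any given density
(Theorem \ref{finite}), and deduce that the information distance is a
complete metric. Section \ref{s5} gives a criterion for the nondegeneracy of
the tensor $\g$ itself, which covers all instantons of low charge. We do not
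decide whether $\g$ is everywhere nondegenerate for $SU(2)$ on $S^4$ in
charge $k\ge6$. Nor do our examples bear on two narrower questions of
\cite{GM}, which concern charge one and generic metrics on $M$.

\paragraph{Notation.}
The manifold $M$ is either the round $S^4$, or $\CP$ with the Fubini--Study
metric and the complex orientation. The group $G$ is compact, connected and
simply connected, with simple Lie algebra $\mathfrak g$. An instanton is a
non-flat connection with self-dual curvature on a $G$-bundle $P\to M$; for
$G=SU(r)$ its charge is $|c_2|$. If $E$ is a vector bundle with a self-dual
metric connection, $H^i(E)$ denotes the space of harmonic forms of the complex
\begin{equation}\label{complex}
0\to\Omega^0(E)\to\Omega^1(E)\to\Omega^2_-(E)\to0~,
\end{equation}
and $H^1_A=H^1(\ad P)$. Since $M$ is self-dual with positive scalar curvature,
$H^2(E)$ always vanishes \cite[Section 6]{AHS}. Finally, $\cM(M,G)$ is the
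moduli space of instantons with holonomy group $G$, and $\cM_k$ is the moduli
space of $SU(2)$-instantons of charge $k$ on $S^4$, all of which have
holonomy $SU(2)$.


\section{Holonomy and symmetry}\label{s1}

Let us recall the local structure of the moduli space, see
\cite[Section 4.2]{DK}. Let $A$ be an instanton and let $\Gamma_A$ be its
stabilizer in the gauge group. For $a$ in a small ball $B\subset H^1_A$ there
is a unique small form $b$ with harmonic part $a$ such that $d_A^*b=0$ and
$A+b$ is self-dual. We write
$$ A(a)=A+b=A+a+O(|a|^2)~. $$
The smooth map $a\mapsto A(a)$ identifies $B/\Gamma_A$ with a neighbourhood of
$[A]$ in the moduli space. This identification is a diffeomorphism at those
$a$ whose stabilizer in $\Gamma_A$ is the centre of $G$.

By a {\em symmetry} of $A$ we mean an automorphism of $P$ which preserves $A$
and covers an orientation preserving isometry of $M$. By uniqueness,
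$A(\gamma a)=\gamma A(a)$ for every symmetry $\gamma$.

\begin{proposition}\label{orbits}
Let $K$ be a group of symmetries of $A$, and let $\gamma$ be a symmetry which
maps every $K$-orbit in $M$ to itself. If $a\in B$ is fixed by $K$, then
$A(\gamma a)$ and $A(a)$ have the same energy density.
\end{proposition}
\begin{proof}
The connection $A(a)$ is $K$-invariant, so its density is constant on the
$K$-orbits. Hence $\rho(A(\gamma a))=\rho(A(a))\circ\gamma^{-1}=\rho(A(a))$.
\end{proof}

The point is that $\gamma$ need not fix $a$. We will apply this to very
symmetric instantons $A$ with small holonomy, so we must know when the
holonomy of a deformation becomes $G$.

\begin{lemma}\label{holonomy}
Let $A$ be an instanton.
\begin{enumerate}
\item[(i)] If $A$ has holonomy $G$, then so does every connection which is
sufficiently $C^0$-close to $A$.
\item[(ii)] Let $A_t=A+ta+O(t^2)$ in the $C^0$ norm, where $d_A^*a=0$. Assume
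that no proper parallel bundle of subalgebras of $\ad P$ contains the values
of both $F_A$ and $a$. Then $A_t$ has holonomy $G$ for all small $t\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_n\to A$ uniformly, and suppose that no $A_n$ has holonomy $G$. The
holonomy groups are connected because $M$ is simply connected, and nontrivial
because $P$ has no flat connection, by Chern--Weil theory. After passing to a
subsequence, the holonomy algebras of $A_n$ therefore form $A_n$-parallel
subbundles of $\ad P$ of a fixed rank $d$, with $0<d<\dim G$. The orthogonal
projections $\pi_n$ onto these subbundles satisfy
\begin{equation}\label{proj}
\nabla_A\pi_n+[\ad(A_n-A),\pi_n]=0~.
\end{equation}
By the Arzel\`a--Ascoli theorem we may assume that $\pi_n$ converges uniformly
to a projection $\pi$. It satisfies $\nabla_A\pi=0$ weakly, so it is smooth
and parallel, and its image $\mathfrak h$ is a bundle of subalgebras of rank
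$d$. The normalizer $\mathfrak n$ of $\mathfrak h$ is a parallel bundle of
subalgebras which contains the holonomy algebra of $A$, and in particular the
values of $F_A$. It is proper because $\mathfrak g$ is simple. This proves (i).

For (ii), take $A_n=A_{t_n}$ with $0\ne t_n\to0$. The one-form
$\eta=[\ad a,\pi]$ is coclosed, since $a$ is coclosed and $\pi$ is parallel.
Taking the $L^2$ product of (\ref{proj}) with $\eta$ and dividing by $t_n$, we
get
$$ \langle[\ad a,\pi_n],\eta\rangle_{L^2}=O(t_n)~. $$
In the limit $\eta=0$. Thus $a$ also takes values in $\mathfrak n$, against
the hypothesis.
\end{proof}

In particular, $\cM(M,G)$ is open in the moduli space of all instantons, and
is a smooth manifold.

It remains to find invariant vectors in $H^1_A$. Write $M=\Gamma/\Gamma_0$,
where $\Gamma$ is a compact connected group acting by isometries, and let
$\Lambda^1$ and $\Lambda^2_-$ be the complexified representations of
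$\Gamma_0$ on forms at the base point.

\begin{lemma}\label{mult}
Let $E$ be the homogeneous bundle associated with a unitary representation $S$
of $\Gamma_0$. Assume that $E$ carries an invariant self-dual unitary
connection without nonzero parallel sections. Then an irreducible
representation $U$ of $\Gamma$ occurs in $H^1(E)$ with multiplicity
$$ \dim\Hom_{\Gamma_0}(U,\Lambda^1\otimes S)-\dim\Hom_{\Gamma_0}(U,S)
-\dim\Hom_{\Gamma_0}(U,\Lambda^2_-\otimes S)~. $$
\end{lemma}
\begin{proof}
Apply $\Hom_\Gamma(U,\cdot)$ to (\ref{complex}). By Frobenius reciprocity the
result is a complex whose terms are the three finite dimensional spaces in the
statement. Its cohomology is $\Hom_\Gamma(U,H^i(E))$, which vanishes for
$i=0,2$. Now take the Euler characteristic.
\end{proof}


\section{Degeneracy of the information metric}\label{s2}

\paragraph{Instantons on the sphere.}
Write $S^4=Spin(5)/Spin(4)$, with $Spin(4)=SU(2)_+\times SU(2)_-$. Let
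$S^{p,q}$ be the tensor product of the $p$-th and $q$-th symmetric powers of
the standard representations of the two factors, so that $\Lambda^1=S^{1,1}$
and $\Lambda^2_-=S^{0,2}$. The groups $SU(2)_-$ and $Spin(4)$ have the same
orbits in $S^4$, namely the two poles and the parallel three-spheres.
Instantons invariant under one factor of $Spin(4)$ were described by
Kronheimer \cite{Kr} in terms of nilpotent orbits; here we only need those
which are close to a homogeneous one.

\begin{theorem}\label{sphere}
If $G\ne SU(2)$, then $\cM(S^4,G)$ contains a compact connected submanifold of
dimension at least two on which the energy density is constant.
\end{theorem}
\begin{proof}
Let $SU(2)_+\to G$ be a principal homomorphism, and let $R_m$ be the
irreducible real representation of $SU(2)_+$ of dimension $2m+1$. By Kostant
\cite{Ko}, the centralizer of the image is the centre of $G$, and
$$ \mathfrak g=\bigoplus_{m\ge1}R_m\otimes N_m~, $$
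where $\dim N_m$ is the multiplicity of $m$ as an exponent of $G$. Thus
$\dim N_1=1$ and $\dim N_m\le2$ for all $m$. Since $G\ne SU(2)$, we have
$N_m\ne0$ for some $m\ge2$.

Let $A$ be the canonical connection on $P=Spin(5)\times_{Spin(4)}G$, where
$SU(2)_-$ maps trivially to $G$. It is induced from the standard instanton of
charge one, so it is self-dual and its holonomy group is the image of
$SU(2)_+$. Therefore $\Gamma_A$ is the centre of $G$, and the ball $B$ embeds
in the moduli space. Using the same symbol for $R_m$ and for the associated
bundle, we have
$$ H^1_A=\bigoplus_m H^1(R_m)\otimes N_m~. $$

We apply Lemma \ref{mult} to $S=R_m\otimes\C=S^{2m,0}$ and to the
representation $U$ of $SO(5)$ with highest weight $(m,m-1)$. By the branching
rule from $SO(5)$ to $SO(4)$,
$$ U=\bigoplus_{p\in\{m-1,m\}}~\bigoplus_{|q|\le m-1}S^{p+q,p-q}~. $$
On the other hand,
$$ \Lambda^1\otimes S=S^{2m+1,1}\oplus S^{2m-1,1}\quad\text{and}\quad
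\Lambda^2_-\otimes S=S^{2m,2}~. $$
Of these summands and $S$, only $S^{2m-1,1}$ occurs in $U$. Hence $U$ occurs
in $H^1(R_m)\otimes\C$. As $U$ contains $S^{2m-2,0}$, there is a real subspace
$Z_m\subset H^1(R_m)$ on which $SU(2)_-$ acts trivially and $SU(2)_+$ acts as
$R_{m-1}$.

Since $\dim Z_m=2m-1\ge\dim N_m$, we can choose tensors
$a_m\in Z_m\otimes N_m$ of rank $\dim N_m$. Set $a=\sum a_m$. The $R_m$ are
absolutely irreducible and pairwise non-isomorphic, so every parallel
subbundle of $\ad P$ has the form $\bigoplus R_m\otimes N'_m$ with
$N'_m\subset N_m$. It contains the values of $a$ only if $N'_m=N_m$ for all
$m$. By Lemma \ref{holonomy}, $A(ta)$ has holonomy $G$ for small $t\ne0$.

Fix such a $t$, and consider the $SU(2)_+$-orbit of $ta$ in $B$. It is not a
point, because $a_m\ne0$ for some $m\ge2$. So its dimension is at least two,
as $SU(2)$ has no subgroup of codimension one. All the corresponding
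instantons have holonomy $G$, and they have the same density by Proposition
\ref{orbits} with $K=SU(2)_-$.
\end{proof}

\begin{example}
For $G=SU(3)$ we have $\mathfrak g=R_1\oplus R_2$, and $A$ is the second
symmetric power of the standard instanton. The orbit above is a sphere in
$Z_2\simeq\R^3$. We obtain a two-sphere of pairwise inequivalent instantons of
charge $4$ and holonomy $SU(3)$ with a common energy density.
\end{example}

\paragraph{Instantons on the projective plane.}
The restriction on $G$ in Theorem \ref{sphere} is necessary, as we will see in
Section \ref{s4}. To obtain null vectors for $SU(2)$ we pass to $\CP$, where
complex conjugation preserves both the orientation and every orbit of the
diagonal torus.

\begin{theorem}\label{plane}
For each $m\ge2$ there is a smooth path $A_s$ of irreducible
$SU(2)$-instantons of charge $m^2$ on $\CP$, defined for small real $s$, such
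that:
\begin{enumerate}
\item[(i)] $\rho(A_s)=\rho(A_{-s})$, but $A_s$ and $A_{-s}$ are not gauge
equivalent for $s\ne0$;
\item[(ii)] the velocity at $s=0$ is a nonzero tangent vector to the moduli
space, and it is null for the information metric.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell$ be the tautological line bundle on $\CP=U(3)/(U(2)\times U(1))$. Its
curvature is a multiple of the K\"ahler form, so the induced connection $A$ on
$\ell^m\oplus\overline{\ell^m}$ is an instanton of charge $m^2$. Set $n=2m$.
Then $\ad P=\R\oplus\ell^n$, and $H^1_A=H^1(\ell^n)$ because $b_1(\CP)=0$. An
element $\zeta$ of $\Gamma_A=U(1)$ acts on this complex vector space as
$\zeta^2$.

We denote representations of $U(2)\times U(1)$ by their highest weights. The
bundle $\ell^n$ corresponds to $S=(0,0\,|\,n)$, and the holomorphic tangent
bundle to $(1,0\,|-1)$. As $\Lambda^2_-$ consists of the primitive
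$(1,1)$-forms,
$$ \Lambda^1\otimes S=(1,0\,|\,n-1)\oplus(0,-1\,|\,n+1)\quad\text{and}\quad
\Lambda^2_-\otimes S=(1,-1\,|\,n)~. $$
Let $U$ be the representation of $U(3)$ with highest weight $(n-1,1,0)$. Its
restriction is the sum of the $(p,q\,|\,n-p-q)$ with $n-1\ge p\ge1\ge q\ge0$.
So $U$ occurs in $H^1_A$, by Lemma \ref{mult}.

Let $T\subset U(3)$ be the diagonal torus, and let
$\chi(t)=t_1^{n-2}t_2t_3$. We have
$$ S^{n-1}\C^3\otimes\C^3=S^n\C^3\oplus U~. $$
Since $n\ge4$, the weight $\chi$ occurs three times on the left and once in
$S^n\C^3$. Therefore the weight space $Z\subset H^1_A$ of $\chi$ has complex
dimension at least two. It is fixed pointwise by the group of symmetries
$$ K=\{(t,\zeta)\in T\times\Gamma_A~:~\chi(t)\zeta^2=1\}~, $$
which maps onto $T$.

Complex conjugation of $\C^3$ induces an antilinear involution $\kappa$ of each
power of $\ell$, preserving the metric and the connection. The formula
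$$ \gamma(u,\bar v)=(-\kappa v,\overline{\kappa u}) $$
defines a complex linear automorphism of $\ell^m\oplus\overline{\ell^m}$
preserving the $SU(2)$-structure, and this is a symmetry of $A$. It covers the
conjugation of $\CP$, so it maps each $K$-orbit to itself. On the summand
$\ell^n$ of $\ad P$ it acts by $\kappa$. Thus $\gamma$ is an antilinear
involution of $H^1_A$, and it preserves $Z$ because $t\kappa=\kappa\bar t$ for
$t\in T$.

We can therefore choose $a_1,a_2\in Z$ which are fixed by $\gamma$ and linearly
independent over $\C$. Take $a_1$ small, and set
$$ A_s=A(a_1+isa_2)~. $$
The diagonal subalgebra of $\su(2)$ is maximal, so Lemma \ref{holonomy} shows
that $A_0$, and hence $A_s$ for small $s$, has holonomy $SU(2)$. Since
$\gamma(a_1+isa_2)=a_1-isa_2$, Proposition \ref{orbits} gives
$\rho(A_s)=\rho(A_{-s})$. For $s\ne0$ the vectors $a_1\pm isa_2$ are not
proportional, so they lie in different $\Gamma_A$-orbits. This proves (i).

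The vector $ia_2$ does not belong to $\R\,ia_1$, the tangent line to the
$\Gamma_A$-orbit of $a_1$, so the velocity at $s=0$ is nonzero. It is
annihilated by $d\rho$ because $\rho(A_s)$ is an even function of $s$.
\end{proof}


\section{Energy density and linear monads}\label{s3}

In both theorems above, the instantons with equal densities are related by an
isometry of $M$. We now describe densities on $S^4$ algebraically, and show
that symmetry is not the only source of degeneracy.

Let $V=\C^4$ be the spin representation of $Spin(5)$. It has a hermitian
product, antilinear in the first variable, a quaternionic structure $j$, and
hermitian operators $\gamma_1,\dots,\gamma_5$ which commute with $j$ and
satisfy $\gamma_p\gamma_q+\gamma_q\gamma_p=2\delta_{pq}$. Set $\gamma_0=1$, and
$\gamma(x)=\sum x_p\gamma_p$ for $x\in\R^5$. For $x\in S^4$, the
$+1$-eigenspace $L_x$ of $\gamma(x)$ is the twistor line over $x$ in
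$\PP^3=\PP(V)$. The bundle $L^\perp\simeq V/L$ carries the standard instanton,
and we orient $S^4$ so that it is self-dual. The six skew forms
$$ z_p(u\wedge v)=\langle ju,\gamma_pv\rangle~,\qquad p=0,\dots,5~, $$
are linear coordinates on $\Lambda^2V$. The Grassmannian of lines in $\PP^3$ is
the quadric $Q=\{z_0^2=z_1^2+\dots+z_5^2\}$, and $L_x$ is the point $(1,x)$.
Thus $S^4$ is the set of real points of $Q$, and it is Zariski dense.

\begin{definition}
Let $H=\C^k$. An {\em ADHM datum} of charge $k$ and rank $r$ is a matrix of
linear forms $X(z)=\sum_{p=0}^5z_pX_p$, with $X_p\in\Herm(H)$, such that:
\begin{enumerate}
\item[(i)] $X(1,x)$ is positive definite for every $x\in S^4$;
\item[(ii)] $\cX=\sum X_p\otimes\gamma_p$ is positive semidefinite of rank
$2k+r$ on $H\otimes V$.
\end{enumerate}
\end{definition}

Let $W=(H\otimes V)/\ker\cX$, with the hermitian product given by $\cX$. Define
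$\alpha_v:H\to W$ by $\alpha_v(h)=[h\otimes v]$, and let
$\beta_v=\alpha_{jv}^*$. Then $\beta_u\alpha_v=X(u\wedge v)$, so we have a
linear monad
\begin{equation}\label{monad}
0\to H\otimes\cO_{\PP^3}(-1)\stackrel{\alpha}{\longrightarrow}
W\otimes\cO_{\PP^3}\stackrel{\beta}{\longrightarrow}
H\otimes\cO_{\PP^3}(1)\to0~.
\end{equation}
Its cohomology $\cE$ is a bundle of rank $r$ with $c_1=0$, $c_2=k$ and no
nonzero sections. The corank of $X$ at a line $L$ is $h^0(\cE|_L(-1))$, and
$\det X=0$ is the equation of the divisor of jumping lines. For $L$ outside
this divisor,
\begin{equation}\label{split}
W=\alpha(H\otimes L)\oplus E_L~,\qquad
E_L=\bigcap_{v\in L}\ker\beta_v~.
\end{equation}
Projecting the trivial connection, we get a holomorphic connection on the
bundle $E$ over $\{\det X\ne0\}\subset Q$. Over $S^4$ the sum (\ref{split}) is
orthogonal.

The ADHM theorem \cite{ADHM,At,DK} says that the restriction of this connection
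to $S^4$ is an $SU(r)$-instanton of charge $k$, and that every such instanton
without trivial summand arises in this way. The datum is unique up to
$X\mapsto g^*Xg$ with $g\in GL(H)$. For $r=2$ the $X_p$ may be taken real
symmetric. Both directions of the correspondence can be carried out in smooth
families. Note that the connections so obtained are real analytic.

The density is given by a formula of Corrigan, Goddard, Osborn and Templeton
\cite{CGOT,Os}, see also \cite{DHKM}. If $y\mapsto x(y)$ is the inverse of
stereographic projection and $\Delta$ is the Laplacian of $\R^4$, then
\begin{equation}\label{osborn}
\rho\,{\rm vol}=-c\,\Delta^2\log\det\big((1+|y|^2)\,X(1,x(y))\big)\,d^4y~,
\end{equation}
where $c>0$ depends only on the normalization of the trace form.

\begin{lemma}\label{det}
Two data $X$ and $X'$ of charge $k$ give the same energy density if and only if
$\det X$ and $\det X'$ are proportional on $Q$. If the density of a path of
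data is stationary at $X$, then $\tr(X^{-1}\dot X)$ is constant on $S^4$.
\end{lemma}
\begin{proof}
The functions $\log(\det X/\det X')$ and $\tr(X^{-1}\dot X)$ are smooth on
$S^4$, hence bounded on $\R^4$. A bounded biharmonic function on $\R^4$ is
constant, so both claims follow from (\ref{osborn}).
\end{proof}

We are thus led to look for inequivalent matrices with the same determinant.
These abound when $X$ involves only three variables: by work of Vinnikov
\cite{Vi}, the hermitian determinantal representations of a smooth real plane
curve are parametrized by open subsets of real tori in its Jacobian. This
explains why the genus of a plane curve of degree $k$ appears below, although
a count of parameters is enough for the proof.

\begin{theorem}\label{tori}
For every $k\ge3$, the charge $k$ part of $\cM(S^4,SU(2k))$ contains a
submanifold of dimension $(k-1)(k-2)/2$ on which the energy density is
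constant.
\end{theorem}
\begin{proof}
Let $\mathcal U$ be the set of pairs $(Y_1,Y_2)$ of hermitian matrices for which
$X=z_0+z_1Y_1+z_2Y_2$ has $\cX$ positive definite and defines an instanton
with holonomy $SU(2k)$. It is open, by Lemma \ref{holonomy}. Let us assume for
a moment that it is not empty.

The group $PU(k)$ acts freely on $\mathcal U$, since a non-scalar unitary
matrix commuting with $Y_1$ and $Y_2$ would split the monad. So
$\mathcal U/PU(k)$ is a manifold of dimension $k^2+1$. It maps smoothly to the
moduli space, and injectively because the normalization $X_0=1$ is preserved
only by unitary $g$. The polynomial $\det X$ is monic in $z_0$ and has
$k(k+3)/2$ further coefficients. On the open set where the map to these
coefficients has maximal rank, its fibres are submanifolds of dimension at
least
$$ k^2+1-\frac{k(k+3)}2=\frac{(k-1)(k-2)}2~. $$
The density is constant on each fibre, by Lemma \ref{det}. Since a smooth
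injective map is an embedding on some nonempty open set, the theorem follows.

To see that $\mathcal U\ne\emptyset$, take $Y_1$ diagonal with distinct
eigenvalues, and $Y_2=(y_{pq})$ with all entries nonzero and
$y_{12}y_{23}y_{31}\notin\R$. We claim that $(tY_1,tY_2)\in\mathcal U$ for
small $t\ne0$.

Write $\cX=1+tY$, where $Y=Y_1\otimes\gamma_1+Y_2\otimes\gamma_2$. Use
$\cX^{1/2}$ to identify $W$ with $H\otimes V$ with its standard product, so
that $E_{L_x}=\cX^{-1/2}(H\otimes L_x^\perp)$. If
$\pi_\pm=(1\pm\gamma(x))/2$, then
$$ u_t=\cX^{-1/2}(\pi_-\cX^{-1}\pi_-)^{-1/2}
=\pi_--\frac t2\,\pi_+Y\pi_-+O(t^2) $$
is an isometry from $H\otimes L^\perp$ onto $E$. A section $\sigma$ of
$H\otimes L^\perp$ satisfies $\pi_+d\sigma=-(d\pi_+)\sigma$, whence
$$ u_t^*\,d(u_t\sigma)=\pi_-d\sigma+\frac t2\,\pi_-[Y,d\pi_+]\,\sigma+O(t^2)~.$$
So our instantons have the form $A+ta+O(t^2)$, where $A$ is the sum of $k$
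copies of the standard instanton and
$$ a=Y_1\otimes b_{e_1}+Y_2\otimes b_{e_2}~,\qquad
b_e=\frac14\,\pi_-[\gamma(e),\gamma(dx)]\pi_-\quad(e\in\R^5)~. $$
Only the component of $e$ tangent to $S^4$ contributes to $b_e$, which takes
values in $\su(L^\perp)$. The trace of the $O(t^2)$ term has self-dual
differential, hence is exact, and we remove it by a scalar gauge
transformation.

The map $e\mapsto b_e$ is nonzero and $Spin(5)$-equivariant, hence injective.
The equivariant map $e\mapsto d_A^*b_e$ vanishes by Frobenius reciprocity,
because $\C^5=S^{1,1}\oplus S^{0,0}$ does not contain $S^{2,0}$. Thus
$d_A^*a=0$.

A parallel bundle of subalgebras of $\su(H\otimes L^\perp)$ has the form
$$ (\mathfrak a\otimes1)\oplus(J\otimes\su(L^\perp))~,\qquad
\mathfrak a\subset\su(H)~,\quad J\subset\Herm(H)~. $$
Assume that it contains the values of $F_A$ and $a$; then $1,Y_1,Y_2\in J$. If
$\tau_1,\tau_2\in\su(2)$ anticommute and have square $-1$, then
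\begin{align*}
[C\otimes\tau_1,D\otimes\tau_2]&=(CD+DC)\otimes\tau_1\tau_2~,\\
[C\otimes\tau_1,D\otimes\tau_1]&=-[C,D]\otimes1~.
\end{align*}
By the first identity $J$ is a Jordan algebra. It contains the diagonal matrix
units $e_{pp}$, which are polynomials in $Y_1$, and hence the triple products
$e_{pp}Y_2e_{qq}+e_{qq}Y_2e_{pp}$. For $p\ne q$, consider the real subspace
$$ J_{pq}=\{w\in\C~:~we_{pq}+\bar we_{qp}\in J\}~. $$
We have $0\ne y_{pq}\in J_{pq}$, and $J_{pq}J_{ql}\subset J_{pl}$ for distinct
$p,q,l$. In particular $J_{13}$ contains $y_{13}$ and $y_{12}y_{23}$, which
are independent over $\R$. So $J_{13}=\C$. The same inclusions now give
$J_{1l}=\C$ for all $l\ne1$, and then $J_{pl}=\C$ for all $p\ne l$. Therefore
$J=\Herm(H)$, and the second identity gives $\mathfrak a=\su(H)$. The claim
follows from Lemma \ref{holonomy}.
\end{proof}

\begin{remark}
The conformal group of $S^4$ has dimension $15$. So for $k\ge8$ the families
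of Theorem \ref{tori} contain uncountably many instantons no two of which are
related by a conformal transformation.
\end{remark}


\section{Finiteness in rank two}\label{s4}

From now on $M=S^4$ and $G=SU(2)$. The bundle $\cE$ is then stable, and we can
use the following two results, valid for $k\ge2$.
\begin{itemize}
\item A stable rank two bundle on $\PP^3$ with $c_1=0$ and $c_2=k$ has stable
restriction to a general plane (Barth \cite{Ba}).
\item The morphism which sends a stable rank two bundle on $\PP^2$ with
$c_1=0$ and $c_2=k$ to its curve of jumping lines is quasi-finite (Le Potier;
see the introduction of \cite{LPT}).
\end{itemize}
Being of finite type, this morphism has fibres of bounded cardinality. Let
$N(k)$ be a bound, and set $N(1)=1$.

\begin{theorem}\label{finite}
At most $N(k)$ points of $\cM_k$ have any given energy density.
\end{theorem}

To pass from planes back to $S^4$ we use a finer invariant than $\rho$. Regard
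the curvature as a map $F_A:\Lambda^2_+TS^4\to\ad P$ between oriented euclidean
bundles of rank three, and consider the quadratic form
$$ \Sigma_A(\xi)=-\tr F_A(\xi)^2~, $$
extended to complex bivectors $\xi$. Its trace is a fixed multiple of
$\rho(A)$.

\begin{lemma}\label{gram}
If $\Sigma_A=\Sigma_{A'}$, then $A$ and $A'$ are gauge equivalent.
\end{lemma}
\begin{proof}
The Weitzenb\"ock formula \cite{BL} for a self-dual curvature on the unit
sphere gives
$$ \int_{S^4}\big(|\nabla_AF_A|^2+4|F_A|^2\big)=c'\int_{S^4}\det F_A~, $$
where $c'$ is a universal constant. So the integrals of $\det F_A$ and
$\det F_{A'}$ are nonzero and have the same sign. These two functions are real
analytic, and their squares agree by hypothesis. Hence they are equal, and
there is a ball on which they do not vanish. On this ball
$\varphi=F_{A'}F_A^{-1}$ is an oriented isometry, that is, an isomorphism of
bundles of Lie algebras, and $\varphi^*A'$ has the same curvature as $A$.

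It is well known that an invertible curvature determines the connection,
compare \cite{MS}; here is the argument. Let $\omega_p$ and $a_p$ be the
components of $F_A$ and of $\varphi^*A'-A$ in an orthonormal frame of $\ad P$.
The two Bianchi identities give $\omega_p\wedge a_q=\omega_q\wedge a_p$. These
equations are preserved when the same invertible matrix is applied to both
triples, so we may assume that the operators $I_p=*(\omega_p\wedge\cdot)$ are
anticommuting complex structures. From $I_pa_q=I_qa_p$ we obtain
$$ I_1I_2a_3=I_1I_3a_2=-I_3I_2a_1=I_2I_1a_3=-I_1I_2a_3~. $$
Thus $a_3=0$, and likewise $a_1=a_2=0$.

So $\varphi$ is a parallel section of $\Hom(\ad P,\ad P')$ over a ball. As the
connections are real analytic and $S^4$ is simply connected, it extends to a
global parallel section. The extension is again an isomorphism of bundles of
Lie algebras, and it lifts to an isomorphism of the $SU(2)$-bundles.
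\end{proof}

A plane $\Pi=\PP(U)\subset\PP^3$ contains exactly one twistor line, namely
$L_x=U\cap jU$. The lines in $\Pi$ form a surface $\Pi^\vee\subset Q$ through
$x$. At $L=L_x$ we have $T_xS^4\otimes\C=T_LQ=\Hom(L,V/L)$, and
$$ \Lambda^2T_LQ=\big(S^2L^*\otimes\Lambda^2(V/L)\big)\oplus
\big(\Lambda^2L^*\otimes S^2(V/L)\big)~. $$
By our choice of orientation, the second summand consists of the self-dual
bivectors. The tangent plane $\Hom(L,U/L)$ of $\Pi^\vee$ determines in it the
isotropic line
$$ \xi(\Pi)=\Lambda^2L^*\otimes S^2(U/L)~, $$
and every isotropic line of self-dual bivectors arises from a unique plane.

\begin{lemma}\label{restrict}
Let $\cE$ and $\cE'$ be the bundles associated with $A$ and $A'$. If
$\cE|_\Pi\simeq\cE'|_\Pi$, then $\Sigma_A$ and $\Sigma_{A'}$ agree on
$\xi(\Pi)$.
\end{lemma}
\begin{proof}
An isomorphism between the cohomology bundles of two linear monads on $\PP^2$
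is induced by an isomorphism of the monads \cite[Lemma II.4.1.3]{OSS}. We thus
have a constant isomorphism $W\to W'$ which respects the decompositions
(\ref{split}) for all lines $L\subset\Pi$ near $L_x$. It identifies the
restrictions to $\Pi^\vee$ of the two holomorphic connections. Hence
$F_A(\xi)$ and $F_{A'}(\xi)$ are conjugate for $\xi\in\xi(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
For $k=1$ we have $\det X=X$, and the statement is contained in Lemma
\ref{det}. Let $k\ge2$, and let $A_0,\dots,A_{N(k)}$ have the same density. By
Lemma \ref{det}, the associated bundles $\cE_p$ have the same divisor of
jumping lines. For a general plane $\Pi$ the restrictions $\cE_p|_\Pi$ are
therefore stable, with the same curve of jumping lines, so two of them are
isomorphic.

For $p<q$, let $Z_{pq}$ be the set of planes $\Pi$ such that
$\Sigma_{A_p}-\Sigma_{A_q}$ vanishes on $\xi(\Pi)$. This is the zero set of a
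real analytic section of a line bundle over the dual projective space. By
Lemma \ref{restrict}, these finitely many closed sets cover a dense open set.
So one of them has an interior point, and by analyticity it contains every
plane.

For this pair, the quadratic form $\Sigma_{A_p}-\Sigma_{A_q}$ vanishes on all
isotropic vectors, so at each point it is a multiple of the metric. Its trace
is zero because the densities agree. Thus $\Sigma_{A_p}=\Sigma_{A_q}$, and
$A_p$ is gauge equivalent to $A_q$ by Lemma \ref{gram}.
\end{proof}

Combining this with Theorem \ref{sphere}, we can say exactly when the
information distance is a metric.

\begin{corollary}\label{distance}
The information distance separates the points of every component of
$\cM(S^4,G)$ if and only if $G=SU(2)$. In this case it is complete and induces
the usual topology.
\end{corollary}
\begin{proof}
If $G\ne SU(2)$, any two points of the submanifold in Theorem \ref{sphere} are
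at distance zero.

Let $G=SU(2)$, and denote the information distance by $\delta$. Along a
piecewise smooth path $A_t$ the function $t\mapsto|F_{A_t}(x)|$ is Lipschitz.
Its derivative is almost everywhere
$\langle d_A\dot A,F_A\rangle/|F_A|$, read as zero where $F_A=0$. By
Minkowski's inequality,
\begin{equation}\label{hell}
\delta(A,A')\ge2\,\big\|\,|F_A|-|F_{A'}|\,\big\|_{L^2}~.
\end{equation}
Given $[A]\in\cM_k$, Theorem \ref{finite} provides arbitrarily small closed
coordinate balls $D$ around $[A]$ containing no other point with the same
density. The right side of (\ref{hell}) has a positive minimum $\epsilon$ for
$[A']\in\partial D$, so every path from $[A]$ which leaves $D$ has length at
least $\epsilon$. Thus $\delta$ separates points, and convergence for $\delta$
implies convergence in $\cM_k$. The converse holds because
$\g_A(a)\le4\|d_Aa\|_{L^2}^2$ is locally bounded.

If $A_n$ is a Cauchy sequence, then $\rho(A_n)$ converges in $L^1$, by
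(\ref{hell}). No energy concentrates at a point, so Uhlenbeck's compactness
theorem \cite[Section 4.4]{DK} gives a subsequence converging in $\cM_k$.
\end{proof}


\section{Nondegeneracy in low charge}\label{s5}

Corollary \ref{distance} excludes null curves in $\cM_k$, but not null
vectors. We conclude by showing that these can only occur at very special
instantons. A line $L$ is {\em multi-jumping} if
$\cE|_L\simeq\cO_L(d)\oplus\cO_L(-d)$ with $d\ge2$. This means that the
symmetric matrix $X$ has corank at least two at $L$, so one expects such lines
to form a curve in $Q$.

\begin{proposition}\label{immersion}
Let $k\ge2$. If the multi-jumping lines of $[A]\in\cM_k$ form a set of
dimension at most one, then $\g$ is nondegenerate at $[A]$.
\end{proposition}
\begin{proof}
Represent a null vector by a path $X_t$ of real symmetric data through $X$. By
Lemma \ref{det}, after multiplying $X_t$ by a positive function of $t$ we may
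assume that $\tr(X^{-1}\dot X)=0$ on $S^4$. Then
\begin{equation}\label{syz}
\tr(\adj(X)\,\dot X)=0
\end{equation}
in the homogeneous coordinate ring $R$ of $Q$, which is Cohen--Macaulay of
dimension five. By hypothesis the ideal of minors of size $k-1$ of $X$ has
depth three, the largest possible value. In this situation the complex of Goto
and Tachibana \cite{GT} and J\'ozefiak \cite{Jo} is a free resolution of the
ideal. Its exactness says in particular that every symmetric solution of
(\ref{syz}) has the form
$$ \dot X=XC+C^TX $$
for some matrix $C$ over $R$. Since $X$ and $\dot X$ are real and linear, we
may replace $C$ by the real part of its constant term. The path
$\exp(-tC)^TX_t\exp(-tC)$ defines the same points of $\cM_k$ and has zero
velocity at $t=0$, so the null vector is zero.
\end{proof}

For $k\ge2$, the jumping lines of order $d>k/2$ form a set of dimension at most
one \cite[Section 4]{CTT}. Hence the hypothesis always holds for $k=2,3$.
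Together with Corollary \ref{distance} and Hitchin's result for $k=1$, this
gives:

\begin{corollary}\label{low}
For $k\le3$, the information metric on $\cM_k$ is everywhere nondegenerate and
complete.
\end{corollary}

\begin{remark}
In the preprint \cite{Han}, Han proves that the multi-jumping lines of every
instanton bundle of charge $4$ or $5$ form a curve. With this result,
Corollary \ref{low} extends to $k\le5$.
\end{remark}

We have not been able to remove the hypothesis on multi-jumping lines from
Proposition \ref{immersion}. By Theorem \ref{plane}, any argument that does so
must distinguish $S^4$ from $\CP$.

\begin{conjecture}
The information metric on $\cM_k$ is nondegenerate for every $k$.
\end{conjecture}


\end{document}
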